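# How much of the glassy slowdown can swap moves remove?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arguments that use swap algorithms to test theories of the glass transition rely on an unproved premise: that large barriers do not depend on the kinetic rules. We prove this for local rules in polydisperse soft spheres, with an error bound that holds at arbitrarily low temperature and assumes nothing about the mechanism of relaxation. Adding local moves lowers the activation energy $E$ of density relaxation by at most $O(1+E^\gamma)$, with $\gamma=4/5$ for $r^{-12}$ repulsions in three dimensions. Swaps of unlimited range, resizing and particle insertion can at most halve $E$, up to the same correction. None of these algorithms can therefore shift an ideal glass transition, or turn an asymptotically super-Arrhenius law into an Arrhenius one.

---

A liquid cooled toward its glass transition at $T_G$ takes ever longer to forget its density pattern. The relaxation time is written $\tau_\alpha=\tau_0\exp(E/T)$, with $k_B=1$, and in fragile liquids $E$ itself rises severalfold [1]. Random first order theory (RFOT) ascribes this rise to a collective barrier $E_{\rm coll}\propto\xi^\psi$, set by a static length $\xi$ [2]. Elastic theories ascribe it to the barrier $E_{\rm el}$ for an elementary rearrangement [3].

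Monte Carlo moves that exchange unequal particles accelerate relaxation by many decades without changing any static property [4]. Wyart and Cates [5] made this a test of theory. They wrote the activation energies without ($-$) and with ($+$) swaps as $E^\mp=E_{\rm el}^\mp+E_{\rm coll}$, and concluded that most of the slowdown at $T_G$ is local. The decomposition was postulated, and the equality of the collective terms was argued from a separation of time scales at large $\xi$.

Berthier, Biroli, Bouchaud and Tarjus [6] also expect this equality asymptotically, but hold that swaps destroy collective barriers at accessible temperatures. The speed-up has been studied through mean-field, mode-coupling and stability arguments [7], in a kinetically constrained model [8], and across families of kinetic rules [9]. Recent reviews still treat asymptotic equality as an expectation whose corrections are unspecified [10]. The closest rigorous result is the pair of bounds $c\xi\le\tau\le\exp(C\xi^d)$ for lattice spins [11]. Applied to two dynamics, it gives only $\tau^-\le\exp[C(\tau^+)^d]$.

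In this work we prove, for particles in the continuum, that
$$\tau^-\le e^{E_{\rm el}/T}\,\ell^2\,\tau^+\quad\text{and}\quad \tau^-\le e^{E_{\rm el}/T}\,(\tau^+)^2$$
for moves of range $\ell$ and of unlimited range, respectively. Here $E_{\rm el}$ is a fixed multiple of a one-particle insertion energy, and $\xi$ does not appear. The physical idea, that ordinary moves can imitate a swap, comes from Ref. [5]. We implement it by comparing Dirichlet forms, a standard method for lattice models [12]. Three obstacles arise here: local energies and densities are unbounded, there is no spectral gap uniform in the volume, and long-range swaps violate the local conservation of composition.

***Swap algorithms and other kinetic rules.*** Consider a periodic box of side $L\ge10$ and volume $V$ in dimension $d\ge2$. A particle $p=(x_p,\sigma_p)$ has a position and a diameter. A configuration $\eta$ has $N$ particles and energy $H(\eta)$. We assume that the insertion energy $W_p(\eta)=H(\eta+p)-H(\eta)$ depends only on particles at distance less than $1$ from $x_p$, and that
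$$\frac1A\sum_{q:\,|x_p-x_q|\le b}|x_p-x_q|^{-s}\ \le\ W_p\ \le\ \overline W(x_p)\equiv A\Big(1+\sum_{q:\,|x_p-x_q|<1}|x_p-x_q|^{-s}\Big).\tag{1}$$
Here $A,b>0$, and either $s=0$ or $s>d$. We set
$$m=\max(1,s/d),\qquad\gamma=m/(m+1).$$

This covers harmonic spheres ($\gamma=1/2$) and the truncated, possibly non-additive $r^{-12}$ models of Ref. [4] ($\gamma=4/5$ in $d=3$). It also allows a bounded short-ranged many-body term, such as a penalty on crystalline order, after a shift of chemical potential.

Averages $\langle\cdot\rangle$ are grand canonical, at temperature $T=1/\beta\le1$. The activity measure is $dp=z\,dx\,\nu(d\sigma)$, with $\nu$ a probability distribution. Both $z$ and $\nu$ may vary with $T$, provided the mean density stays below a constant $\rho$.

In the *standard* dynamics ($-$), each particle attempts Metropolis displacements at unit rate, uniformly in a ball of radius $a\le1$. The *accelerated* dynamics ($+$) adds moves that obey detailed balance. Fix an integer $k$. We consider two kinds of rule.

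- A *rule of range* $\ell\ge1$ relocates groups of $j\le k$ particles, with all initial and final positions within $\ell$ of one another. A given group moves at total rate at most $\ell^{-d(j-1)}$, and the rates depend only on particles within $2\ell$ of the group. Local swaps are the case $j=2$.
- A *long-range rule* deletes at most $k$ particles and inserts at most $k$, anywhere and with any diameters. A given group of $j\ge1$ particles is deleted at total rate at most $\max(N,V)^{1-j}$. This includes the usual swap of a random pair, resizing, and grand canonical moves.

These normalizations amount to a number of attempts of order one per particle and unit time.

Let $f$ depend on the particles in a fixed ball around the origin, with $\langle f\rangle=0$ and $|f|\le1$. Its equilibrium autocorrelation is $Q^\pm(t)=\langle f(\eta_0)f(\eta_t)\rangle$. If $f$ is the centered occupancy of a small region, $Q$ is the usual collective overlap.

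***Bounds on the speed-up.*** Fix $0<\varepsilon<1$. The constants below depend only on $d,s,A,b,a,k,\rho,\varepsilon$ and the radius of the ball defining $f$.

**Theorem 1.** *There is a constant $E_0$ such that, for all $T\le1$, $L$ and $t\ge1$, and every rule of range $\ell$,*
$$Q^-\big(e^{E_{\rm el}/T}\ell^2t\big)\le Q^+(t)+\varepsilon,\qquad E_{\rm el}=E_0\,[1+T\ln(\ell t)]^\gamma.\tag{2}$$
*The same holds if both dynamics are confined to a cubic cavity of side between $1$ and $\min(\ell,L/2)$, with the exterior frozen in an equilibrium configuration.*

**Theorem 2.** *There are constants $E_0,C_0$ such that, for all $T\le1$, $t\ge1$ and $L\ge(te^{1/T})^{C_0}$, and every long-range rule,*
$$Q^-\big(e^{E_{\rm el}/T}t^2\big)\le Q^+(t)+\varepsilon,\qquad E_{\rm el}=E_0\,[1+T\ln t]^\gamma.\tag{3}$$

In the other direction, both kinds of rule satisfy the elementary bound
$$Q^+(t/\varepsilon)\le Q^-(t)+\varepsilon.\tag{4}$$
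We first draw the consequences and then give the proofs.

***Implications of these bounds.*** Replace $Q^\pm$ by their upper limits as $L\to\infty$. Let $\tau^\pm(\kappa)$ be the first time $t\ge1$ at which $Q^\pm\le\kappa$, and put $E^\pm=T\ln\tau^\pm$. Equation (4) gives $E^+(\kappa+\varepsilon)\le E^-(\kappa)+T\ln(1/\varepsilon)$. The two theorems give, respectively,
$$E^-(\kappa+\varepsilon)\le E^+(\kappa)+2T\ln\ell+E_0\,[1+E^+(\kappa)+T\ln\ell]^\gamma,\tag{5}$$
$$E^-(\kappa+\varepsilon)\le2E^+(\kappa)+E_0\,[1+E^+(\kappa)]^\gamma.\tag{6}$$

(i) *Diverging barriers are the same for all local rules.* Fix $\ell$. Suppose that one of the two dynamics has $E(\kappa)\sim E_{\rm coll}(T)\to\infty$ as $T\downarrow T_0\ge0$, for all $\kappa$ in an open interval. By Eqs. (4) and (5), so does the other, with the same prefactor. A Vogel–Fulcher law keeps both $T_0$ and its strength, and a law $\ln\tau\sim J^2/T^2$ keeps $J$. For a barrier $c_0\xi^\psi$, Eq. (5) limits the gain to $O(\xi^{\gamma\psi})$.

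(ii) *Long-range rules can at most halve a diverging barrier.* They preserve $T_0$ and the exponent of the divergence. In a frozen cavity of side $R$, the setting in which RFOT defines its barrier, even the factor two disappears. Unrestricted swaps inside the cavity have $\ell=\sqrt d\,R$, which enters Eq. (5) only logarithmically.

(iii) *No rule of either kind shifts an ideal glass transition.* Letting $t\to\infty$ and then $\varepsilon\to0$ in Eqs. (2)–(4) gives $Q^+(\infty)=Q^-(\infty)$ at every temperature.

(iv) *What swap removes is bounded by a local energy.* Reference [5] observed that a rule-independent barrier cannot exceed $E^+$, and assigned the rest of $E^-$ to local physics. That step assumes there is no barrier that grows with $\xi$ and yet can be abolished by swaps. Equations (5) and (6) prove that no such barrier can grow without limit. If $E^+$ stays bounded, so does $E^-$, by a constant independent of $\xi$.

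***A variational formula.*** We now turn to the proofs. The constants $C,c>0$ may change from line to line, but do not depend on $T,L,\ell$ or $t$.

Let $-\mathcal L$ generate one of our dynamics. Its Dirichlet form $\mathcal E(g)=\langle g\mathcal Lg\rangle$ is half the mean sum of squared jumps of $g$ per unit time. Define
$$\Phi(t)=\int_0^\infty\! e^{-\lambda}Q(\lambda t)\,d\lambda=\max_g\big[2\langle fg\rangle-\langle g^2\rangle-t\,\mathcal E(g)\big],\tag{7}$$
where $g$ ranges over bounded functions. The maximizer $g_t=(1+t\mathcal L)^{-1}f$ is an average of $f$ over trajectories. Hence
$$|g_t|\le1,\qquad\langle g_t^2\rangle+t\,\mathcal E(g_t)=\langle fg_t\rangle=\Phi(t)\le1.\tag{8}$$

By detailed balance, $Q$ is a positive mixture of non-increasing exponentials. Thus $Q(t)\le\Phi(t)$ and $\Phi(t/\varepsilon)\le Q(t)+\varepsilon$. Since $\mathcal E^+\ge\mathcal E^-$, Eq. (7) gives $\Phi^+\le\Phi^-$, and Eq. (4) follows.

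Multiplying $t$ by a factor up to $e^{C\beta}$ changes only the constants in Eqs. (2) and (3). It therefore suffices to prove both theorems with $\Phi$ in place of $Q$.

Put $r_p=e^{-\beta W_p}\le1$. The grand canonical weight obeys the Georgii–Nguyen–Zessin identity [13]
$$\Big\langle\sum_{p\in\eta}G(p,\eta-p)\Big\rangle=\Big\langle\int dp\;r_p(\eta)\,G(p,\eta)\Big\rangle.\tag{9}$$
Write $D_pg=g(\eta+p)-g(\eta)$. At fixed $\eta$ and $\sigma$, abbreviate $h(x)=D_{(x,\sigma)}g$ and $r_x=r_{(x,\sigma)}$.

A subscript $\Lambda$ will mean that we keep only moves whose initial and final positions all lie in $\Lambda$. By Eq. (9),
$$\mathcal E^-_\Lambda(g)=\frac z{2v_a}\int\nu(d\sigma)\,\langle I_\Lambda\rangle,\qquad I_\Lambda=\iint_{x,y\in\Lambda,\ |x-y|\le a}\min(r_x,r_y)\,[h(x)-h(y)]^2\,dx\,dy,\tag{10}$$
where $v_a$ is the volume of the ball of radius $a$.

***Rarity of crowded regions.*** Tile the box with cubic *cells* whose side is bounded below and whose diameter is at most $\min(b,a/2)$. All cubes below are unions of cells; for a cavity we align the cells with it. The third estimate in the next lemma is of Ruelle's type [14].

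**Lemma 1.** *(a) If at most $n$ particles lie within distance $1$ of a cell, where $n\ge1$, then $\overline W\le Cn^m$ on at least half of the cell. (b) $z\le e^{C\beta}$. (c) For $n\ge C$, a given cell holds $n$ or more particles with probability at most $\exp(-c\beta n^{m+1})$.*

*Proof.* (a) For $s=0$ the bound holds on the whole cell. For $s>d$, remove a ball of radius $cn^{-1/d}$ around each particle. This removes at most a quarter of the cell. The integral of $\overline W$ over the rest is at most $Cn\cdot n^{(s-d)/d}=Cn^m$. Markov's inequality excludes at most another quarter.

(b) Choose a cell at random. With probability at least $1/2$, at most $C$ particles lie within distance $1$ of it. Since $\rho V\ge\langle\int dp\,r_p\rangle$, part (a) gives $\rho\ge ze^{-C\beta}/4$.

(c) Inserting $n\ge2$ particles into one cell costs at least $cn^{m+1}$. For $s=0$ this follows by counting pairs. For $s>d$, cut the cell into $\lfloor(n/2)^{1/d}\rfloor^d$ equal cubes. At least $n/2$ pairs share a cube, and each such pair costs at least $cn^{s/d}$. Iterating Eq. (9) bounds the probability by $z^n\exp(-c\beta n^{m+1})$, and (b) absorbs $z^n$. ∎

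We now choose
$$n=\big\lceil n_0\,[1+T\ln(\ell t)]^{1/(m+1)}\big\rceil,\qquad E_*=C_1n^m,\qquad K=e^{\beta E_*},\qquad M=e^\beta\ell tK.$$
The constant $n_0$ is fixed last, and $C,c$ do not depend on it. Using Lemma 1(a), we take $C_1\ge1$ so that $\overline W\le E_*$ on half of any cell whose neighbors within distance $1$, itself included, each hold at most $2n$ particles.

Any factor $K^C$ is at most $e^{E_{\rm el}/T}$ for a suitable $E_0$. For large $n_0$, $K$ exceeds $n$, $z$, $\ln M$ and any given constant.

Call a quantity *moderate* if it is at most $M^C$. Call it *negligible* if it is at most $M^{-P}$, where $P$ can be made arbitrarily large by raising $n_0$. A moderate quantity times a negligible one is negligible.

A configuration is *regular* on $\Lambda$ if every cell within distance $1$ of $\Lambda$ holds at most $n$ particles. Since $\beta n^{m+1}\ge cn_0\ln M$, Lemma 1(c) shows that irregularity on a region of moderate side has negligible probability.

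Let $N'$ count the particles in a region of moderate volume $V'$. By Eq. (9), its $j$th factorial moment is at most $(zV')^j$. The Cauchy–Schwarz inequality then shows that
$$\big\langle(1+N')^k\,\mathbf 1_{\rm irregular}\big\rangle\ \text{is negligible}.\tag{11}$$
Together with $|g|\le1$, this lets us discard crowded configurations, as is done for weak Poincaré inequalities [15].

***One particle in a frozen liquid.*** We next move a single particle while holding the others fixed, a device also used to bound self-diffusion [16].

Let $B$ be a cube of side $R$, or the whole box with $R=L$. Suppose every cell within distance $1$ of $B$ holds at most $2n$ particles. For a cell $\Delta\subset B$, let $\Delta^*$ be the part where $\overline W\le E_*$. Let $h_\Delta$ be the mean of $h$ over $\Delta^*$, and $h_B$ the mean of the $h_\Delta$.

**Lemma 2.** *For any subcube $B'\subset B$ of side $R/2$,*
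$$\int_Br_x\,(h-h_B)^2\,dx\le CKR^2I_B,\qquad(h_{B'}-h_B)^2\le CKR^{2-d}I_B,\qquad h_B^2\le\frac{2K}{|B|}\int_Br_x\,h^2\,dx.$$

*Proof.* For $y\in\Delta^*$ we have $r_y\ge1/K$, so $\min(r_x,r_y)\ge r_x/K$ for every $x$. Points in the same or adjacent cells are within distance $a$, and $|\Delta^*|\ge|\Delta|/2$. Jensen's inequality gives
$$\sum_\Delta\int_\Delta r_x(h-h_\Delta)^2\,dx+\sum_{\Delta\sim\Delta'}(h_\Delta-h_{\Delta'})^2\le CKI_B,$$
where the second sum runs over adjacent cells. The Poincaré inequality on a lattice cube then yields
$$\sum_\Delta(h_\Delta-h_B)^2\le CKR^2I_B.$$
These two estimates and $r_x\le1$ imply the first two claims. The third is Jensen's inequality with $r\ge1/K$ on each $\Delta^*$. ∎

***Equivalence of local rules.*** We first restrict the dynamics to a finite region, by the usual argument on the propagation of disagreements [11].

**Lemma 3.** *Take the standard dynamics or a rule of range $\ell$, and a moderate time $t_1\ge1$. There is a region $\Lambda$ of moderate side such that $\langle|g_{t_1}-g_{t_1,\Lambda}|\rangle$ is negligible. It is either a cube centered at the origin with side at most $L/2$, or the whole box.*

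*Proof.* Take a centered cube $\Lambda$ tiled by blocks of side between $3\ell$ and $4\ell$. Assign each move to the block containing one of its particles, chosen by a fixed convention. A move reads and changes only its own block and the neighboring ones. In a regular configuration, the total rate assigned to an interior block is at most $\Gamma=(Cn\ell^d)^k$, which is moderate.

Start the full and confined dynamics from the same equilibrium configuration. While both are regular, generate the moves of each interior block from a shared Poisson clock of rate $\Gamma$ and shared random numbers. Run them until time $t_2=Mt_1$.

Each copy is stationary, so it enters the irregular set at the same mean rate as it leaves it. That rate is negligible by Eq. (11). Hence the probability that either copy is ever irregular is negligible.

Otherwise, a disagreement can reach the support of $f$ only through a time-ordered chain of rings that starts near the boundary, with successive blocks at most two apart. Put $J=\lceil e^25^d\Gamma t_2\rceil$ and give $\Lambda$ the moderate side $C\ell J$. The chain then needs at least $J$ rings, so its probability is at most
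$$C(5^d\Gamma t_2)^J/J!\le Ce^{-M}.$$
Times beyond $t_2$ carry weight $e^{-M}$ in $g_{t_1}$. Finally, if $C\ell J>L/2$, we take $\Lambda$ to be the whole box, and there is nothing to prove. ∎

**Lemma 4.** *Let $\Lambda$ have moderate side, and be either a cube of side at most $L/2$ or the whole box. For a rule of range $\ell$ and $|g|\le1$,*
$$\mathcal E^+_\Lambda(g)\le K^C\ell^2\,\mathcal E^-_\Lambda(g)+\text{negligible}.$$

*Proof.* Write an added move as $\omega+X\to\omega+X'$, where $X$ and $X'$ are two placements of the same $j$ particles. Moves with irregular $\omega$ contribute negligibly, by Eq. (11). Assume from now on that $\omega$ is regular.

Cover $\Lambda$ by cubes $B\subset\Lambda$ of side at most $C\ell$, with bounded overlap, so that every subset of diameter at most $\ell$ lies in one of them. If $\Lambda$ itself has side at most $C\ell$, use $B=\Lambda$. Select the first $B$ containing both $X$ and $X'$.

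We route the move through temporary parking places $u_1,\dots,u_j$. Draw $u_i$ uniformly from the part of $B$ where $\overline W\le E_*$, computing $\overline W$ from $\omega$, $X$, $X'$ and the earlier parking places. Since $n+3k\le2n$, this part fills at least half of $B$. The joint density of the $u_i$ is therefore at most $(2/|B|)^j$.

Order the particles at random, and let $X_i$ be the group after the first $i$ have been parked, so that $X_0=X$. Interchanging $X$ and $X'$ leaves the law of $X_j$ unchanged. By detailed balance it also leaves the equilibrium flux unchanged. The contribution of these moves to $\mathcal E^+_\Lambda$ is thus at most twice the integral, over the flux and the parking places, of
$$[g(\omega+X_0)-g(\omega+X_j)]^2\le j\sum_{i=1}^j[g(\omega+X_{i-1})-g(\omega+X_i)]^2.$$

Let $w(Y)=e^{-\beta[H(\omega+Y)-H(\omega)]}$. Removing a particle cannot raise $H$, and parking one costs at most $E_*$. Hence $w(X)\le K^kw(X_i)$ for every $i$. Using the bound on the rates and Eq. (9), the contribution is at most
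$$\sum_{B,i}\frac{CK^k}{\ell^{d(j-1)}|B|^j}\Big\langle\mathbf 1_{\rm regular}\int_{B^j}\!dX\int_{B^j}\!du\ \min\{w(X_{i-1}),w(X_i)\}\,[g(\omega+X_{i-1})-g(\omega+X_i)]^2\Big\rangle.$$
Here the average is over $\omega$, $dX=dp_1\cdots dp_j$, and $du$ is Lebesgue measure.

In term $i$ only one particle moves. Each of the other $j-1$ has one position that is absent from the integrand, and integrating these out gives $|B|^{j-1}$. Equation (9), read from right to left, absorbs these $j-1$ particles into the configuration. The enlarged configuration has at most $2n$ particles in each relevant cell, so they can be chosen in at most $(Cn\ell^d)^{j-1}$ ways.

For each $B$, we are left with $CK^kn^{k-1}$ times $z\int\nu(d\sigma)\langle\cdot\rangle$ applied, on such configurations, to
$$\frac1{|B|}\iint_{B^2}\min(r_x,r_y)\,[h(x)-h(y)]^2\,dx\,dy\le4\int_Br_x(h-h_B)^2\,dx\le CK\ell^2I_B.$$
The last step is Lemma 2. Since $\sum_BI_B\le CI_\Lambda$, Eq. (10) and a sum over $j\le k$ complete the proof. ∎

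*Proof of Theorem 1.* Take $\Lambda$ from Lemma 3 with $t_1=t$, and put $t'=K^C\ell^2t$ with $C$ from Lemma 4. Then
$$\Phi^-(t')\le\Phi^-_\Lambda(t')\le\Phi^+_\Lambda(t)+\text{negligible}\le\Phi^+(t)+\text{negligible}.$$
The first step uses $\mathcal E_\Lambda^-\le\mathcal E^-$. The second inserts the maximizer for $\Phi^-_\Lambda(t')$ into Eq. (7) for $\Phi^+_\Lambda(t)$ and applies Lemma 4. The third is Lemma 3. For large $n_0$ the error is below $\varepsilon$. The middle step alone, with $\Lambda$ the cavity, gives the cavity statement. ∎

***Long-range rules.*** Set $\ell=1$. We compare both dynamics with a third, labeled $0$, in which each particle dies at unit rate and particles are born at rate $r_p\,dp$. For fields $v_p(\eta)$ and $w_p(\eta)$, define
$$(w,v)=\Big\langle\int dp\;r_pw_pv_p\Big\rangle,\qquad\|v\|^2=(v,v),\qquad\delta v=\sum_{q\in\eta}v_q(\eta-q)-\int dq\;r_qv_q.$$
Equation (9) gives $\langle g\,\delta v\rangle=(Dg,v)$. Thus $\mathcal L^0=\delta D$ and $\mathcal E^0(g)=\|Dg\|^2$.

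This dynamics dominates every long-range rule. Route a move $\omega+X\to\omega+X'$ through $\omega$, and use detailed balance to keep only the deletion of $X$. Delete its $j$ particles one at a time. At the $i$th deletion, the sum over the later particles gives at most $N^{j-i}$, while Eq. (9) for the earlier ones gives at most $(zV)^{i-1}$. The rate bound cancels the powers of $N$ and $V$, leaving at most $Cz^{i-1}\mathcal E^0(g)$. Standard displacements are covered by $j=1$. By Lemma 1(b),
$$\mathcal E^+\le e^{C\beta}\mathcal E^0,\qquad\text{so}\qquad\Phi^0(e^{C\beta}t)\le\Phi^+(t).\tag{12}$$

Next we show that, up to powers of $K$, only births and deaths within a distance $\sqrt t$ affect $f$. We combine the coercivity identity for birth-and-death dynamics [17] with a Combes–Thomas weight [18]. A related combination gives decay of static correlations under a condition that ensures a spectral gap [19]. No gap is needed here.

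**Lemma 5.** *Let $\phi=(1+t\mathcal L^0)^{-1}f$, $\theta=1/(K\sqrt t)$ and $\chi_p=e^{\theta|x_p|}$. Then $\|\chi D\phi\|^2\le Cz$.*

*Proof.* Put $r_{pq}=r_p(\eta)\,r_q(\eta+p)$ and $\mu_{pq}=r_pr_q-r_{pq}$. Both are symmetric in $p$ and $q$. Moreover $|\mu_{pq}|\le\min(r_p,r_q)$, and $\mu_{pq}=0$ when $|x_p-x_q|\ge1$.

From the definition of $\delta$,
$$D_p\delta v=v_p+\sum_{q\in\eta}D_pv_q(\eta-q)-\int dq\;r_q(\eta+p)\,D_pv_q+\int dq\,[r_q-r_q(\eta+p)]\,v_q.$$
Pairing with $w$ and applying Eq. (9) to the sum gives, for bounded fields,
$$\langle\delta w\,\delta v\rangle=(w,v)+\Big\langle\iint dp\,dq\,\big[r_{pq}\,D_qw_p\,D_pv_q+\mu_{pq}\,w_pv_q\big]\Big\rangle.\tag{13}$$

Now take $v=D\phi$, so that $D_pv_q=D_qv_p$. Apply Eq. (13) to the pairs $(\chi^2v,v)$ and $(\chi v,\chi v)$, subtract, and symmetrize:
$$\langle\delta(\chi^2v)\,\delta v\rangle=\big\langle[\delta(\chi v)]^2\big\rangle+\frac12\Big\langle\iint dp\,dq\,(\chi_p-\chi_q)^2\big[r_{pq}(D_pv_q)^2+\mu_{pq}v_pv_q\big]\Big\rangle.$$
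Only the term containing $\mu$ can be negative. Where $\mu_{pq}\ne0$ we have $(\chi_p-\chi_q)^2\le2\theta^2\chi_p\chi_q$. Also,
$$2|\mu_{pq}|\,\chi_p\chi_q|v_pv_q|\le r_p\chi_p^2v_p^2+r_q\chi_q^2v_q^2.$$
Hence $\langle\delta(\chi^2v)\,\delta v\rangle\ge-Cz\theta^2\|\chi v\|^2$.

Apply $D$ to the equation $\phi+t\,\delta v=f$ and pair with $\chi^2v$. This gives
$$(1-Czt\theta^2)\,\|\chi v\|^2\le\|\chi v\|\,\|\chi Df\|.$$
Here $Czt\theta^2\le C/K\le1/2$, and $\|\chi Df\|^2\le Cz$ because $f$ is local. ∎

*Proof of Theorem 2.* Put $t'=K^{10}t^2$ and $g=(1+t'\mathcal L^-)^{-1}f$. We have $\langle fg\rangle=\langle\phi g\rangle+t(D\phi,Dg)$. Equation (8) and $2\langle\phi g\rangle\le\langle\phi^2\rangle+\langle g^2\rangle$ then give
$$\Phi^-(t')\le\Phi^0(t)+2t\,(D\phi,Dg).\tag{14}$$
By Eq. (12), it remains to show that the last term is below $\varepsilon$.

Let $B_i$ be the centered cube of side $2^iR$, where $K^3\sqrt t\le R\le2K^3\sqrt t$. Let $\Lambda$ be the cube given by Lemma 3 for the standard dynamics at time $t'$, and let $g'$ be the corresponding confined maximizer. Let $B_*=B_{i_*}$ be the first cube with
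$$|B_*|\ge K^3tR^d|\Lambda|.$$
Its side is moderate, so $i_*\le C\ln M\le CK$. The assumption on $L$ ensures that all these cubes have side at most $L/2$.

We split $(D\phi,Dg)$ into three parts.

- Positions outside $B_0$ contribute at most $Cz\theta^{-d/2}e^{-\theta R/4}$, by Lemma 5, $|Dg|\le2$ and Cauchy–Schwarz. This is negligible because $\theta R\ge K\ln M$.
- Positions in $B_0$, in configurations irregular on $B_*$, contribute negligibly by Eq. (11).
- The rest is at most $(S/t)^{1/2}$, because $\|D\phi\|^2\le1/t$. Here
$$S=z\int\nu(d\sigma)\Big\langle\mathbf 1_{\rm regular}\int_{B_0}r_x\,h^2\,dx\Big\rangle.$$

To bound $S$, write $h=(h-h_{B_0})+(h_{B_0}-h_{B_*})+h_{B_*}$ and telescope the middle term over the $B_i$. Since $d\ge2$, Lemma 2 gives
$$\int_{B_0}r_xh^2\,dx\le CK(1+i_*^2)R^2I_{B_*}+\frac{6KR^d}{|B_*|}\int_{B_*}r_xh^2\,dx.\tag{15}$$
By Eqs. (8) and (10), the first term contributes at most $CK^3R^2/t'\le C/(Kt)$ to $S$.

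For the second term, note that $D_pg'$ vanishes unless $x_p$ is within distance $1$ of $\Lambda$. With $N_*$ the number of particles in $B_*$, Eq. (9) gives
$$\Big\langle\int_{B_*}dp\;r_p(D_pg)^2\Big\rangle\le Cz|\Lambda|+4\big\langle(N_*+z|B_*|)(g-g')^2\big\rangle.$$
The last average is negligible, by Lemma 3, $|g-g'|\le2$ and Cauchy–Schwarz. By our choice of $B_*$, the second term of Eq. (15) therefore also contributes at most $C/(Kt)$.

Thus $S\le C/(Kt)$, and the last term of Eq. (14) is at most $CK^{-1/2}$ plus a negligible amount. This is below $\varepsilon$ for large $n_0$. ∎

***Discussion.*** The proofs show why the correction in Eq. (5) is sublinear. Crowding $n$ particles into a cell costs an energy of order $n^{m+1}$, but obstructs a passing particle by only $n^m$. Fluctuations that can matter within a time $e^{E/T}$ cost an energy of order $E$ at most, so they create obstacles of order $E^{m/(m+1)}$ at most.

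The upper bounds also cover Brownian dynamics when $s=0$ and $H$ is smooth. Regular configurations then have $r_x\ge1/K$ throughout $\Lambda$, so $I_\Lambda\le CK\int_\Lambda r_x|\nabla h|^2dx$. Hence $\mathcal E^-_\Lambda$ is at most $CK$ times the Brownian Dirichlet form, plus a negligible term. Equation (7) and Lemma 3 then give Eqs. (2) and (3) in the bulk with Brownian dynamics on the left.

The square in Theorem 2 has a familiar counterpart. Modes of wavelength $\xi$ in a Gaussian field relax in a time $\xi^2$ without a conservation law, and $\xi^4$ with one [20]. We have not determined whether the factor two in Eq. (6) is attained by a particle model. Simulations are reported to show little difference between local and unrestricted swaps [4,9]. Wherever this holds, Eq. (5) is the relevant bound.

The results constrain extrapolations of existing data. In two dimensions the swap relaxation time, measured from a single-particle correlator, is nearly Arrhenius down to very low temperature [21]. If density relaxation with swaps remains Arrhenius as $T\to0$, then Eq. (6) forces the activation energy without swaps to remain bounded too.

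The results also have limits. Our value of $E_0$ is far too large to be numerically restrictive at $T_G$. The theorems therefore do not decide how the standard dynamics actually relaxes there. They permit the loss of metastability proposed in Ref. [6], but only for barriers of bounded height. Like Ref. [11], they concern equilibrium, so they describe a supercooled liquid only if crystallization is suppressed in $H$. Hard cores, Lennard-Jones attractions, Newtonian dynamics and the Stokes–Einstein argument of Ref. [5] are not treated.

***Conclusion.*** For repulsive soft particles, adding local moves changes a large activation energy only by a sublinear amount, controlled by the cost of inserting one particle. This proves the asymptotic equivalence proposed by Wyart and Cates, and bounds its corrections at finite relaxation time. Long-range swaps, and even moves that create and destroy particles, gain at most a further factor of two in the barrier. Any divergence of the activation energy is therefore shared by all of these dynamics.
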